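\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=.89in]{geometry}
\usepackage[colorlinks,citecolor=cyan,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Conf}{Conf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
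\newcommand{\NN}{\mathcal{N}}
\newcommand{\rk}{\rho}

\title[Denominators in the Orlik--Solomon model]{Denominators in the Orlik--Solomon model and cohomology of compact abelian arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{abelian arrangement, Orlik--Solomon algebra, Leray spectral sequence, integer cohomology, graph configuration space}
\subjclass[2020]{Primary 52C35; Secondary 14F20, 14N20, 55R80, 55T99}

\begin{document}

\begin{abstract}
Bibby and Ramsey gave a differential graded algebra that computes the rational cohomology ring of the complement of a compact abelian arrangement. We prove that it computes the cohomology ring over every commutative ring in which one explicit integer is invertible. For a central unimodular arrangement of rank $r$ this integer is $r!$, whatever the dimension of the Lie group. The bound is sharp for isomorphisms that respect symmetries: for the braid arrangement, one exists if and only if $r!$ is invertible. We further show that the integral statement fails at every prime, even for unimodular elliptic arrangements. For each odd prime $p$ we find a graph configuration space of the torus whose Leray spectral sequence has a higher differential modulo $p$, and for $p=2$ we find a cup square that the model misses.
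\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By work of Kri\v{z} \cite{kriz} and Totaro \cite{totaro}, the rational cohomology ring of a configuration space of a smooth projective variety can be read from a single page of a Leray spectral sequence. Bibby \cite{bibby} and Dupont \cite{dupont} proved the same for elliptic arrangements, and Zakharov \cite{zakharov} obtained rational models for general arrangements of subvarieties. For an arrangement $\A$ in a power of a compact complex abelian Lie group $\G$, Bibby and Ramsey \cite{BR} presented this page as an explicit differential graded algebra $(B(\A),\delta)$ and proved that it computes the rational cohomology ring of the complement $\M(\A)$. Their algebra is defined over $\Z$, but their proof uses Hodge theory, and they point out that higher differentials and extensions may intervene with integer coefficients.

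We attach to $\A$ an integer $N(\A)$ (Definition \ref{def:N}) and prove that there is an isomorphism of graded algebras
\begin{equation}\label{eq:main}\tag{$*$}
H^*(\M(\A);R)\cong H^*(B(\A)\otimes R,\delta)
\end{equation}
for \emph{every} commutative ring $R$ in which $N(\A)$ is invertible (Theorem \ref{thm:main}). For a central arrangement of rank $r$, the integer $N(\A)$ is $r!$ times the least common multiple of the multiplicities. It does not depend on $\dim\G$, and the isomorphism includes the torsion at all other primes, together with its products. In particular, the Kri\v{z}--Totaro algebra computes the cohomology ring of the ordered configuration space of $n$ points in $\G$ over $\Z[1/(n-1)!]$.

One would like \eqref{eq:main} to hold over $\Z$, at least for unimodular arrangements. We show that it does not. The multiplicities have to be inverted already for two hypersurfaces (Proposition \ref{prop:mult}). For central essential arrangements our isomorphism respects symmetries, and for the braid arrangement of rank $r$ such an isomorphism exists exactly when $r!$ is invertible (Theorem \ref{thm:sharp}). Finally, for every prime $p$ there is a central unimodular elliptic arrangement for which no isomorphism \eqref{eq:main} exists over $\F_p$ or over $\Z$. When $p$ is odd, the arrangement is graphic and the spectral sequence has a nonzero higher differential (Theorem \ref{thm:odd}). When $p=2$, it has rank four and the obstruction is a cup square (Theorem \ref{thm:two}).

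The closest earlier results beyond rational coefficients are the following. Gorinov and Zakharov \cite{GZ} compute the homology groups of the complement of any arrangement of subtori, using larger complexes built from binomial rings. They give a sufficient condition for the first Mayer--Vietoris page to compute the integral groups, and leave open whether it always does; Proposition \ref{prop:mult} answers this in the negative. Cirici and Horel \cite{CH} use weights in \'etale cohomology to construct tame $\ell$-adic models of arrangement complements, which are integral in a bounded range of weights and rational beyond it. Cellular models for elliptic arrangements are due to Delucchi and Pagaria \cite{DP}.

Our proof combines two known tools. We split the Leray filtration with the trace of multiplication by an integer, a device familiar from the theory of Eisenstein classes \cite{SV} and applied to toric and elliptic arrangements in \cite{BCG}. Traces do not respect products, so we show that the splitting is multiplicative with a Galois action, in the spirit of \cite{CH}. Weights modulo $p$ handle the primes $p\geq r+2$. To reach the sharp bound $p\geq r+1$ we also use traces of degree divisible by $p$ and Galois elements that are not scalar.

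\medskip
\noindent\textbf{Outline.}
Section \ref{sec:found} defines $N(\A)$ and recalls the spectral sequence. Section \ref{sec:model} proves \eqref{eq:main}: the trace operators appear in Section \ref{sec:trace}, the Galois action in Section \ref{sec:galois}, and the ring structure in Section \ref{sec:ring}. Section \ref{sec:bad} concerns the excluded primes. We treat the multiplicities and the factorial in Sections \ref{sec:mult} and \ref{sec:fact}, odd primes in Sections \ref{sec:flows} and \ref{sec:odd}, and the prime $2$ in Section \ref{sec:two}.

\section{Topological foundations}\label{sec:found}

\subsection{Abelian arrangements}
Throughout, $\G=(S^1)^d$ with $d\geq2$ even, written additively, and $R$ is a commutative ring. Every compact connected complex abelian Lie group has this form as a real Lie group. Let $\Lambda=\Z^r$ and $X=\Hom(\Lambda,\G)=\G^r$, so that each $\chi\in\Lambda$ gives a homomorphism $\chi\colon X\to\G$.

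\begin{defn}
An \textbf{arrangement} is a set $\A=\{H_1,\dots,H_n\}$ of subspaces $H_i=\chi_i^{-1}(g_i)$, called hypersurfaces, with $\chi_i\in\Lambda$ primitive and $g_i\in\G$. Its complement in $X$ is $\M=\M(\A)$. A \textbf{layer} is a connected component $x$ of an intersection of hypersurfaces, and its \textbf{rank} $\rk(x)$ is its codimension divided by $d$. The rank $\rk(\A)$ is the dimension of the span of the $\chi_i$. We call $\A$ \textbf{essential} if $\rk(\A)=r$, \textbf{central} if all $g_i=0$, and \textbf{elliptic} if $d=2$.
\end{defn}

\begin{defn}\label{def:N}
The \textbf{multiplicity} of a linearly independent subset of the $\chi_i$ is the index of its $\Z$-span in its saturation in $\Lambda$. Let $\mu(\A)$ be the least common multiple of the multiplicities, and call $\A$ \textbf{unimodular} if $\mu(\A)=1$. Let $\mathcal R\subseteq\Z^n$ be generated by the vectors $c$ with $\sum c_i\chi_i=0$ and $\bigcap_{c_i\neq0}H_i\neq\varnothing$, and let $\tau(\A)$ be the order of the torsion subgroup of $\Z^n/\mathcal R$. Set
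\[ N(\A):=\rk(\A)!\cdot\mu(\A)\cdot\tau(\A). \]
\end{defn}

If $\A$ is central, then $\mathcal R$ consists of all relations among the $\chi_i$, and so $\tau(\A)=1$.

\begin{example}\label{ex:graph}
A simple graph $\Gamma$ on a vertex set $V$ defines the \textbf{graphic arrangement} $\A(\Gamma)$ in $\G^V$, with a hypersurface $\{t_a=t_b\}$ for each edge $ab$. It is central and unimodular, of rank at most $|V|-1$. Its complement is the graph configuration space $\Conf_\Gamma(\G)$, which is the ordered configuration space when $\Gamma$ is complete.
\end{example}

Say that $\A$ has \textbf{level} $m$ if every layer contains a point killed by the positive integer $m$.

\begin{lemma}[Reduction to torsion points]\label{lem:level}
A central arrangement $\A$ has level $\mu(\A)$. For any $\A$, there is a diffeomorphism of $X$ carrying $\A$ to an arrangement with the same $\chi_i$ and of level $2^c\tau(\A)\mu(\A)$, for some $c\geq0$.
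\end{lemma}
\begin{proof}
Suppose first that an integer $t$ kills every $g_i$. A layer $x$ is a component of $\bigcap_{i\in T}H_i$ for some $T$ with $(\chi_i)_{i\in T}$ independent. Choose a basis $\lambda_1,\dots,\lambda_r$ of $\Lambda$ whose first $|T|$ members span the saturation of these $\chi_i$. Then $x$ is defined by giving $\lambda_1,\dots,\lambda_{|T|}$ constant values, and these values are killed by $t\mu(\A)$. Setting the other coordinates to zero shows that $\A$ has level $t\mu(\A)$.

In general, $g=(g_i)$ lies in the subgroup $\Hom(\Z^n/\mathcal R,\G)$ of $\G^n$, in which the points killed by $2^c\tau(\A)$ for some $c$ are dense. It thus suffices to move $g$ to $g+v$ for any sufficiently small $v\in\Hom(\Z^n/\mathcal R,\R^d)$. For $y\in X$, let $I(y)=\{i\colon y\in H_i\}$. Every integer relation among the $\chi_i$ with $i\in I(y)$ lies in $\mathcal R$. Hence there is a constant vector field $w_y$, depending linearly on $v$, with $d\chi_i(w_y)=v_i$ for $i\in I(y)$. Cover $X$ by finitely many neighborhoods $U_y$ whose closures miss $H_i$ for $i\notin I(y)$, and glue the $w_y$ with a partition of unity. The resulting field $w$ satisfies $d\chi_i(w)=v_i$ on a neighborhood of $H_i$ that does not depend on $v$. For small $v$, its time-one flow carries each $H_i$ onto $\chi_i^{-1}(g_i+v_i)$.
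\end{proof}

\begin{lemma}[Vanishing]\label{lem:vanish}
If $\A$ is essential, then $H^k(\M;R)=0$ for $k>r(d-1)$.
\end{lemma}
\begin{proof}
We use induction on $r$ and then on $n$. If $n=r$, then $\M$ is a finite cover of $\prod_i(\G\setminus\{g_i\})$, which has the homotopy type of a complex of dimension $r(d-1)$. Otherwise, choose $H\in\A$ so that $\A\setminus\{H\}$ is essential, with complement $\M'$. Then $\M''=H\cap\M'$ is the complement of an essential arrangement in $H\cong\G^{r-1}$. The claim follows from the Gysin sequence $H^k(\M';R)\to H^k(\M;R)\to H^{k-d+1}(\M'';R)$.
\end{proof}

\subsection{The Leray spectral sequence}\label{sec:leray}
For a layer $x$, let $A_x$ be the top-degree part of the Orlik--Solomon algebra of the vectors $\chi_i$ with $H_i\supseteq x$. It is a free $\Z$-module. It is spanned by elements $e_{(x,T)}$, where $T$ indexes an independent set of $\rk(x)$ such vectors, and it is placed in degree $\rk(x)(d-1)$. We abbreviate $e_i=e_{(H_i,\{i\})}$. Let $z_1,\dots,z_d$ be the standard basis of $H^1(\G;\Z)$, and let $f\colon\M\to X$ be the inclusion.

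\begin{theorem}[{\cite[Thms 4.3.1 and 4.5.1, and their proofs]{BR}}]\label{thm:BR}
The sheaf $\mathrm R^sf_*\Z$ vanishes unless $s=j(d-1)$ for some $j$, in which case it is $\bigoplus_{\rk(x)=j}A_x\otimes\Z_x$. The page $E_2=E_d$ of the Leray spectral sequence of $f$ is the topological Orlik--Solomon algebra
\[ B(\A)=\bigoplus_x H^*(x;\Z)\otimes A_x. \]
It is generated by $H^1(X;\Z)$ and the $e_{(x,T)}$ with $T\neq\varnothing$. These generators square to zero, and $\prod_{i\in T}e_i=\sum_xe_{(x,T)}$ for independent $T$. The differential $\delta$ on $E_d$ is given by Gysin maps, with $\delta(e_i)=\chi_i^*(z_1\cdots z_d)$. The isomorphism \eqref{eq:main} holds for $R=\Q$.
\end{theorem}

All modules here are free, so the page $E_d$ with coefficients in $R$ is $(B(\A)\otimes R,\delta)$. Write $B^k_j$ for the part of $B(\A)$ of total degree $k$ coming from the layers of rank $j$. Each differential changes $(k,j)$ to $(k+1,j-s)$ for some $s\geq1$. The case $s=1$ is $\delta$, and we call the others \textbf{higher differentials}. The Leray filtration $F_0\subseteq F_1\subseteq\cdots$ of $H^*(\M;R)$ satisfies $F_jF_{j'}\subseteq F_{j+j'}$, and $\gr_jH^k(\M;R)$ is a subquotient of $B^k_j\otimes R$. If the higher differentials vanish, then $\gr H^*(\M;R)=H^*(B(\A)\otimes R,\delta)$ as algebras.

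The part of $H^*(B(\A)\otimes R,\delta)$ with $j=0$ is $H^*(X;R)/J$, where $J$ is the ideal generated by the $\delta(e_i)$. The ring $H^*(X;R)$ is an exterior algebra on the classes $z_a[i]$, where $z_a[i]$ is pulled back from the $i$th factor of $\G^r$. The \textbf{multidegree} of a monomial records, for each $a$, the number of its factors of the form $z_a[i]$. The generators of $J$ have multidegree $(1,\dots,1)$. Therefore $H^*(X;R)/J$ is multigraded, and it is free of rank one in the multidegree of
\begin{equation}\label{eq:omega}
\omega_a:=\prod_{b\neq a}z_b[1]\cdots z_b[r]\in H^{r(d-1)}(X;R).
\end{equation}

\section{The Orlik--Solomon model over a ring}\label{sec:model}

In Sections \ref{sec:trace} and \ref{sec:galois}, the arrangement $\A$ is essential and has level $m$.

\subsection{Trace operators}\label{sec:trace}
Let $q$ be a positive integer with $q\equiv1\pmod m$. Multiplication by $q$ is a finite covering $[q]\colon X\to X$ that maps each layer onto itself, so $[q]^{-1}\M\subseteq\M$. Define the \textbf{trace operator}
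\[ \psi_q\colon H^*(\M;R)\longrightarrow H^*([q]^{-1}\M;R)\longrightarrow H^*(\M;R) \]
as restriction followed by the transfer of $[q]$. Transfers are transitive and commute with restriction to open sets, so $\psi_q\psi_{q'}=\psi_{qq'}$. Set $\nu(k,j)=dr-k-j$.

\begin{lemma}\label{lem:trace}
The operator $\psi_q$ is compatible with an endomorphism of the Leray spectral sequence that acts on $B^k_j\otimes R$ as multiplication by $q^{\nu(k,j)}$.
\end{lemma}
\begin{proof}
Restriction and transfer define a morphism $[q]_*\mathrm Rf_*R\to\mathrm Rf_*R$. Since $[q]_*$ is exact and preserves cohomology, this induces an endomorphism of the spectral sequence. On the stalk at $y$, the morphism is the sum, over $y'\in[q]^{-1}(y)$, of the maps from the local Orlik--Solomon algebra at $y'$ to the one at $y$. These maps send $e_i$ to $e_i$, because the derivative of $[q]$ is a positive scalar. Thus the summand $H^i(x;R)\otimes A_x$ is preserved, and on it we obtain the transfer of $[q]\colon x\to x$. This covering has degree $q^{\dim x}$, and its pullback acts on $H^i(x;\Z)$ by $q^i$. Its transfer therefore acts by $q^{\dim x-i}$. For $\rk(x)=j$ and $k=i+j(d-1)$, the exponent is $\nu(k,j)$.
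\end{proof}

When $B^k_j\neq0$, define
\[ H^k_j(R):=\{u\in H^k(\M;R)\colon \psi_qu=q^{\nu(k,j)}u \text{ for all positive } q\equiv1 \ (\mathrm{mod}\ m)\}, \]
and set $H^k_j(R)=0$ otherwise. These modules are functorial in $R$.

\begin{prop}[Splitting of the Leray filtration]\label{prop:split}
Suppose $r!\,m$ is invertible in $R$. Then the higher differentials vanish, and $F_jH^k(\M;R)=\bigoplus_{l\leq j}H^k_l(R)$ for all $j$ and $k$.
\end{prop}
\begin{proof}
Let $0\leq\nu<\nu'$ be integers such that $\nu'-\nu<r$ or $\nu=0$. We claim that the elements $q^{\nu'}-q^\nu$, for $q\equiv1\pmod m$, generate the unit ideal of $R$. It suffices to find one that is nonzero in a given residue field. In characteristic zero, take $q=m+1$. In characteristic $p$, we have $p>r$ and $p\nmid m$, so $q$ can be given any residue modulo $p$. Take $q\equiv0$ if $\nu=0$. Otherwise take a primitive root, noting that $\nu'-\nu<r\leq p-1$.

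A higher differential increases $\nu$ by $s-1$, where $2\leq s\leq r$. It commutes with every $\psi_q$, so it vanishes by the claim and Lemma \ref{lem:trace}.

Now fix $k$, and let the polynomial ring $R[t_q\colon q\equiv1]$ act on $H^k(\M;R)$ by $t_q\mapsto\psi_q$. For each $j$ with $B^k_j\neq0$, the ideal $\mathfrak a_j$ generated by the $t_q-q^{\nu(k,j)}$ kills $\gr_jH^k(\M;R)$. For two such indices $j'<j$, we have $\nu(k,j')-\nu(k,j)=j-j'$. This is less than $r$ unless $j=r$. If $j=r$, then the layers are points, so $k=r(d-1)$ and $\nu(k,j)=0$. By the claim, the ideals $\mathfrak a_j$ are pairwise comaximal. The Chinese remainder theorem now gives the decomposition.
\end{proof}

\subsection{The Galois action}\label{sec:galois}
The trace operators are not ring maps. To control products, we construct ring automorphisms that commute with them. We use two classical facts. First, \'etale cohomology and higher direct images with finite coefficients agree with their topological counterparts \cite[Exp.~XVI]{SGA4}. Second, the family of elliptic curves $y^2=x^3+ax+b$ has geometric monodromy group $\mathrm{SL}_2(\Z/N)$ on its $N$-torsion, for every $N$; see \cite[Ch.~6, \S3]{lang}.

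Call a matrix $h\in\mathrm{GL}_d(\Z/p^c)$ \textbf{admissible} if it is block diagonal, with $d/2$ blocks of size two that all have the same determinant.

\begin{lemma}\label{lem:galois}
Let $R$ be a finite ring killed by $p^c$, where $p$ is a prime not dividing $m$, and let $h$ be admissible. Then there is an $R$-algebra automorphism $\sigma_h$ of $H^*(\M;R)$ that commutes with every $\psi_q$. It is compatible with an automorphism of the Leray spectral sequence that acts by $h$ on the span of $z_1[i],\dots,z_d[i]$ for each $i$, and multiplies $e_{(x,T)}$ by $\det(h)^{|T|}$.
\end{lemma}
\begin{proof}
Choose algebraically independent complex numbers $a_l,b_l$ for $1\leq l\leq d/2$, and let $K$ be the field they generate. Let $C_l$ be the elliptic curve $y^2=x^3+a_lx+b_l$. Identify $\G$ with $\prod_lC_l(\C)$ as a real Lie group, taking the circles in pairs. The image of $\mathrm{Gal}(\overline K/K)$ on the $N$-torsion of $\G$ contains $\mathrm{SL}_2(\Z/N)^{d/2}$. The determinant on each factor is the cyclotomic character, which is surjective. The image therefore consists of all tuples with equal determinants. Taking $N=mp^c$, we obtain an element $\sigma$ that fixes the $m$-torsion and acts on $H^1(\G;\Z/p^c)$ by $h$.

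The inclusion $f$, the maps $[q]$, and all layers are defined over the field generated over $K$ by the $m$-torsion. Hence $\sigma$ acts on the ring $H^*(\M;R)$ and on the spectral sequence, commutes with $\psi_q$, and preserves the summand belonging to each layer. The class $e_i$ is pulled back from the corresponding class for $\G\setminus\{g_i\}\subseteq\G$. There, $\delta$ identifies its span with $H^d(\G;R)$, on which $\sigma$ acts by $\det(h)$. So $\sigma$ multiplies $\prod_{i\in T}e_i$, and hence each of its summands $e_{(x,T)}$, by $\det(h)^{|T|}$.
\end{proof}

\subsection{The cohomology ring}\label{sec:ring}
We can now prove the main theorem.

\begin{theorem}[OS model over a ring]\label{thm:main}
Let $\A$ be an arrangement in $\G^r$, and let $R$ be a commutative ring in which $N(\A)$ is invertible. Then the Leray spectral sequence with coefficients in $R$ has no nonzero higher differentials, and
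\[ H^*(\M(\A);R)\cong H^*(B(\A)\otimes R,\delta) \]
as graded $R$-algebras. If $\A$ is central and essential, the isomorphism can be chosen equivariant for the automorphisms of $\Lambda$ that permute the hypersurfaces.
\end{theorem}
\begin{proof}
The saturated span of the $\chi_i$ is a summand of $\Lambda$. So the pair $(X,\M)$ is the product of an essential one with a power of $\G$, and by the K\"unneth formula we may assume that $\A$ is essential. The case $r=0$ is trivial. If $r=1$, both algebras are $H^{<d}(\G;R)\oplus R^{n-1}$, with the second summand in degree $d-1$. Its products with classes of positive degree vanish for degree reasons, and it is zero when $\A$ is central.

Assume then that $r\geq2$, so that $2$ is invertible in $R$. A diffeomorphism of pairs induces an isomorphism of Leray spectral sequences. By Lemma \ref{lem:level}, we may thus assume that $\A$ has a level $m$ that is invertible in $R$. Proposition \ref{prop:split} then gives the vanishing of higher differentials and an isomorphism of modules
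\[ H^*(\M;R)=\bigoplus_{k,j}H^k_j(R)\cong\gr H^*(\M;R)=H^*(B(\A)\otimes R,\delta). \]
In the central case it is equivariant, since automorphisms of $\Lambda$ commute with $[q]$. It remains to show that, for $u\in H^k_j(R)$ and $u'\in H^{k'}_{j'}(R)$, the component $v$ of $uu'$ in $H^{k+k'}_l(R)$ is zero whenever $l<j+j'$. By Lemma \ref{lem:vanish} we may assume that $k+k'\leq r(d-1)$. As $k\geq j(d-1)$ and $k'\geq j'(d-1)$, this gives $j+j'\leq r$.

\emph{Reduction to finite rings.} The space $\M$ has the homotopy type of a finite complex, and the splitting is functorial in $R$. So we may assume that $R$ is a finitely generated ring. By Krull's intersection theorem, applied to cochains modulo coboundaries, a nonzero class remains nonzero over some quotient $R/\mathfrak m^c$ with $\mathfrak m$ maximal. We may therefore assume that $R$ is finite and local, killed by $p^c$, where $p>r$ and $p\nmid m$. Each $\sigma_h$ preserves $H^k_j(R)$ and acts on it as it does on $\gr_jH^k(\M;R)$. Fix $\lambda\in(\Z/p^c)^\times$ of order $p-1$.

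\emph{Scalar matrices.} For $h=\lambda\cdot\mathrm{id}$, the automorphism $\sigma_h$ multiplies $H^k_j(R)$ by $\lambda^{k-j(d-1)}\lambda^{dj}=\lambda^{k+j}$. Since it is multiplicative, $(\lambda^{j+j'-l}-1)v=0$. Now $0<j+j'-l\leq r\leq p-1$, so $v=0$ unless
\[ p=r+1,\qquad l=0,\qquad j+j'=r. \]

\emph{The remaining case.} Here $k=j(d-1)$ and $k'=j'(d-1)$, so that $u$ and $u'$ correspond to $R$-linear combinations of the $e_{(x,T)}$. Consequently $v\in H^{r(d-1)}(X;R)/J$ satisfies
\begin{equation}\label{eq:semi}
\sigma_hv=\det(h)^rv\qquad\text{for every admissible } h.
\end{equation}
Suppose $v$ has a nonzero component in multidegree $(r-b_1,\dots,r-b_d)$, where $b_a\geq0$ and $\sum b_a=r$. If $h$ is diagonal and its entries $h_a$ are powers of $\lambda$, then $h_a^r=1$, and \eqref{eq:semi} gives $\prod h_a^{b_a}=1$. Taking one block to be $\mathrm{diag}(\lambda,\lambda^{-1})$ and the others trivial gives $b_{2s-1}\equiv b_{2s}\pmod r$ for each $s$. Taking every block to be $\mathrm{diag}(\lambda,1)$ gives $\sum_sb_{2s-1}\equiv0\pmod r$. If every $b_a$ were less than $r$, the first congruences would force $\sum_sb_{2s-1}=r/2$, contradicting the second. So some $b_a$ equals $r$. It follows that $v=\sum_ac_a\omega_a$ with $c_a\in R$, in the notation of \eqref{eq:omega}.

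Finally, let $\{a,a'\}$ be a block, and let $h$ send $z_{a'}$ to $z_{a'}+z_a$ and fix the other $z_b$. Then $\sigma_h$ fixes $\omega_b$ for $b\neq a$, while $\sigma_h\omega_a$ contains $\omega_{a'}$ with coefficient $\pm1$. Comparing coefficients of $\omega_{a'}$ in \eqref{eq:semi} gives $c_a=0$. This holds for every $a$, so $v=0$.
\end{proof}

Applying the theorem to Example \ref{ex:graph} gives the following.

\begin{corollary}[Configuration spaces]
If $\Gamma$ is a graph on $n$ vertices, then $(B(\A(\Gamma)),\delta)$ computes the cohomology ring of $\Conf_\Gamma(\G)$ over $\Z[1/(n-1)!]$ and over every field of characteristic $p\geq n$.
\end{corollary}

\begin{example}
Inverting $N(\A)$ does not remove all torsion. Let $d=2$, and consider the central arrangement given by the standard basis of $\Z^3$ together with $(1,1,1)$, $(1,-1,2)$, and $(1,2,-1)$. Then $\mu(\A)=6$, so Theorem \ref{thm:main} applies to $R=\Z[1/6]$. The six classes $\delta(e_i)=\chi_i\otimes\chi_i$ span a subgroup of index $15$ in the group of symmetric tensors in $\Lambda\otimes\Lambda\subseteq H^2(X;\Z)$. Thus $H^2(\M;R)$ has a summand $\Z/5$.
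\end{example}

\section{Cohomology at the excluded primes}\label{sec:bad}

\subsection{Multiplicities}\label{sec:mult}
We start with the factor $\mu(\A)$.

\begin{prop}\label{prop:mult}
Let $\A$ be the central arrangement in $\G^2$ with $\chi_1=(1,0)$ and $\chi_2=(1,m)$, so that $\mu(\A)=m\geq1$. If $m$ is not invertible in $R$, then $H^{2d-1}(B(\A)\otimes R,\delta)\neq0$, whereas $H^{2d-1}(\M;R)=0$.
\end{prop}
\begin{proof}
The vanishing is Lemma \ref{lem:vanish}. By Poincar\'e duality, $H^{2d-1}(X;R)/J$ is the cokernel of
\[ H_1(H_1;R)\oplus H_1(H_2;R)\to H_1(X;R)=R^2\otimes R^d. \]
The image is spanned by $(0,1)\otimes R^d$ and $(m,-1)\otimes R^d$, so the cokernel is $(R/m)^d$.
\end{proof}

For two hypersurfaces, the first Mayer--Vietoris page of \cite{GZ} is the linear dual of $B(\A)$, up to a shift of degree. Hence \cite[Thm 3]{GZ} does not extend from $\Q$ to $\Z$.

\subsection{The factorial}\label{sec:fact}
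The essential \textbf{braid arrangement} of rank $r$ consists of the hypersurfaces $\{t_a=t_b\}$ in $X=\G^{r+1}/\G$. It has $N(\A)=r!$ and carries an action of the symmetric group $\mathfrak S=\mathfrak S_{r+1}$.

\begin{theorem}[Sharpness of $r!$]\label{thm:sharp}
For the essential braid arrangement $\A$ of rank $r$, there is an $\mathfrak S$-equivariant isomorphism of graded $R$-modules $H^*(\M;R)\cong H^*(B(\A)\otimes R,\delta)$ if and only if $r!$ is invertible in $R$.
\end{theorem}
\begin{proof}
One direction is Theorem \ref{thm:main}. Suppose that such an isomorphism exists and that $r!=0$ in some residue field $\kappa$ of $R$. Both sides vanish above degree $k=r(d-1)$, so their parts of degree $k$ commute with base change. Hence $H:=H^k(\M;\kappa)$ is isomorphic to $H^k(B(\A)\otimes\kappa,\delta)$ as a representation of $\mathfrak S$. Comparing dimensions, no nonzero higher differential enters or leaves degree $k$. Thus $H\cong\gr H$ as representations, and $F_0H=H^k(X;\kappa)/J$.

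Left exactness of $\Hom_{\mathfrak S}(-,\sgn)$ gives
\[ \dim\Hom_{\mathfrak S}(H,\sgn)\leq\sum_j\dim\Hom_{\mathfrak S}(\gr_jH,\sgn), \]
with equality only if every equivariant map $F_0H\to\sgn$ extends to $H$. Equality holds because $H\cong\gr H$. As $d-1$ is odd, $\mathfrak S$ acts on $\omega_d$ by $\sgn$. So the coefficient of $\omega_d$ extends to an equivariant map $\phi\colon H\to\sgn$ with $\phi(\omega_d)=1$.

The class $\omega_d$ is Poincar\'e dual to the suitably oriented subtorus $T=(S^1)^{r+1}/S^1$ of $X$ given by the last circle of $\G$. The components $C$ of $T\cap\M$ correspond to the $r!$ cyclic orders of $r+1$ points. Each is a closed submanifold of $\M$, oriented by $T$, and their dual classes satisfy $\sum_C[C]=\omega_d$ in $H$. The group $\mathfrak S$ permutes the components transitively, and $\pi[C]=\sgn(\pi)[\pi C]$. Therefore $\phi([C])$ does not depend on $C$, and $1=\phi(\omega_d)=r!\,\phi([C])=0$, a contradiction.
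\end{proof}

\subsection{Flows on a complete graph}\label{sec:flows}
We now drop equivariance. This section proves the two algebraic lemmas behind our example at an odd prime $p$. Let $\Delta$ be the complete graph on a set $V$ of $2p+1$ vertices, with its edges oriented arbitrarily. A \textbf{flow} is an $\F_p$-valued function on the edges that satisfies conservation at each vertex. Let $Z$ be the space of flows. We view an oriented cycle as a flow.

\begin{lemma}\label{lem:flows}
Let $\Phi\colon Z^p\to Z$ be symmetric and multilinear. Suppose that $\Phi(D_1,\dots,D_p)$ vanishes on every edge on which all the $D_i$ vanish. Then $\Phi(C,\dots,C)=0$ for every cycle $C$ of length $p+1$.
\end{lemma}
\begin{proof}
Say that a flow \emph{avoids} a vertex $o$ if it vanishes on all edges at $o$. Let $D=(D_2,\dots,D_p)$ consist of flows avoiding $o$, and let $e$ be an edge at $o$. The functional $D_1\mapsto\Phi(D_1,D)(e)$ vanishes whenever $D_1(e)=0$, so it equals $c_eD_1(e)$ for a scalar $c_e$. If $D_1$ is a triangle through two edges $e,e'$ at $o$, then conservation at $o$ gives $c_e=c_{e'}$. Call the common value $c_o(D)$. It is multilinear in $D$. If $D$ avoids both $o$ and $o'$, then the edge $oo'$ shows that $c_o(D)=c_{o'}(D)$.

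Let $o_1,\dots,o_p$ be the vertices not on $C$. For an edge $e$ of $C$, let $T_{i,e}$ be the triangle with base $e$ and apex $o_i$, oriented so that $\sum_eT_{i,e}=C$. Given edges $e_1,\dots,e_p$ of $C$, write $T_i=T_{i,e_i}$. Then
\[ \Phi(T_1,\dots,T_p)=\sum_{i=1}^pc_{o_i}(T_j\colon j\neq i)\,T_i. \]
Indeed, the two sides agree on every edge at every $o_i$, so their difference is a flow supported on $\{e_1,\dots,e_p\}$. This set is a forest, since $C$ has $p+1$ edges, so the difference is zero. Summing over all $e_1,\dots,e_p$ gives
\[ \Phi(C,\dots,C)=\sum_{i=1}^pc_{o_i}(C,\dots,C)\,C=p\,c_{o_1}(C,\dots,C)\,C=0.\qedhere \]
\end{proof}

Let $\Gamma_p$ be the graph obtained from $\Delta$ by replacing each edge with $2p-2$ paths of length two. We call the new vertices \textbf{midpoints}. For $a\in V$ and a midpoint $w$, let $\partial_a(w)\in\{0,\pm1\}$ be the incidence number of $a$ with the oriented edge of $\Delta$ that gave rise to $w$.

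Let $W=\F_p^2$ and $L=\F_p\varepsilon\oplus W$. For $\gamma\in W$, let $N_\gamma$ be the endomorphism of $L$ that sends $\varepsilon$ to $\gamma$ and kills $W$. Let $\LL=\bigotimes_wL$, with one factor for each midpoint, graded by the number of factors $\varepsilon$. For $a\in V$ and $\gamma\in W$, define operators on $\LL$ by
\[ U_{a,\gamma}=\bigotimes_w\bigl(1+\partial_a(w)N_\gamma\bigr),\qquad N_{a,\gamma}=\sum_w\partial_a(w)N_\gamma^{(w)}, \]
where $N_\gamma^{(w)}$ acts on the factor $w$. Let $\LL^\times$ be the space of vectors fixed by all $U_{a,\gamma}$, and let $\LL^+$ be the common kernel of the $N_{a,\gamma}$. The top-degree term of a vector in $\LL^\times$ lies in $\LL^+$, so $\dim\LL^\times\leq\dim\LL^+$.

\begin{lemma}\label{lem:strict}
We have $\dim\LL^\times<\dim\LL^+$.
\end{lemma}
\begin{proof}
The weak inequality holds on every graded summand stable under both families of operators. So it suffices to find a decomposition into such summands with a strict inequality on one of them. Since $2$ and $(p-1)!$ are invertible, permutations of the tensor factors split off the summand $\bigotimes_e\Sym^{p-1}(\bigwedge^2L)$, where $e$ runs over the edges of $\Delta$. As $\dim L=3$, it is dual to $\bigotimes_e\Sym^{p-1}L$ for both families. We may therefore compare the coinvariants of the latter module.

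The module $\Sym^{p-1}L$ is generated by $\varepsilon^{p-1}$. Under the group $\{1+N_\gamma\}\cong W$, it is the quotient of $\F_p[W]$ by the $p$th power of the augmentation ideal. Under the $N_\gamma$, it is $\Sym(W)/(W)^p$. Let $Q=Z^*$, which is the space spanned by the edges of $\Delta$ modulo the incidence vectors of the vertices. Let $\ell_e\in Q$ be evaluation at $e$, and let $g_e\in\F_p[Q]$ be the corresponding group element. The two spaces of coinvariants are
\[ \mathcal C^\times=\F_p[Q\oplus Q]\Big/\sum_e(g_e-1,\,g'_e-1)^p,\qquad \mathcal C^+=\Sym(Q\oplus Q)\Big/\sum_e(\ell_e,\,\ell'_e)^p, \]
where primes refer to the second copy of $Q$.

Let $I\subseteq\F_p[Q]$ be the augmentation ideal. The associated graded ring of $\F_p[Q]$ for the powers of $I$ is $S=\Sym(Q)/(\ell^p\colon\ell\in Q)$. Filtering the second copy by powers of $I$ shows that $\dim\mathcal C^\times\leq\dim\NN$, where
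\[ \NN=(\F_p[Q]\otimes S)\Big/\sum_e(g_e-1,\,\ell'_e)^p. \]
Grade $\NN$ and $\mathcal C^+$ by degree in the second copy. Filtering the first copy shows that $\dim\NN_i\leq\dim\mathcal C^+_i$ for each $i$. It thus suffices to rule out equality for
\[ \NN_1=(\F_p[Q]\otimes Q)/\langle(g_e-1)^{p-1}\otimes\ell_e\rangle,\qquad \mathcal C^+_1=(S\otimes Q)/\langle\ell_e^{p-1}\otimes\ell_e\rangle. \]
Both $\F_p[Q]$ and $S$ are Frobenius algebras, so taking module homomorphisms into the algebra preserves dimension. The two dimensions are therefore those of the following spaces of linear maps:
\begin{align*}
\Theta^\times&=\{\theta\colon Q\to\F_p[Q]\ \mid\ (g_e-1)^{p-1}\theta(\ell_e)=0\text{ for all }e\},\\
\Theta^+&=\{\theta\colon Q\to S\ \mid\ \ell_e^{p-1}\theta(\ell_e)=0\text{ for all }e\}.
\end{align*}
Taking lowest-order terms embeds $\gr\Theta^\times$ in $\Theta^+$. Suppose the dimensions are equal. Then the inclusion $Q\to S$, which lies in $\Theta^+$, is the lowest-order term of some $\theta\in\Theta^\times$. This map takes values in $I$ and induces the identity $Q\to I/I^2=Q$. Moreover $\theta(\ell_e)$ is a multiple of $g_e-1$, because $\F_p[Q]$ is free over the group algebra of $\langle g_e\rangle\cong\Z/p$.

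View flows as linear functions on $Q$, and pair $\F_p[Q]$ with functions on $Q$ by evaluation. Define a symmetric multilinear map $\Phi\colon Z^p\to Z$ by
\[ \Phi(D_1,\dots,D_p)(\ell)=\langle\theta(\ell),\,D_1\cdots D_p\rangle\qquad(\ell\in Q). \]
If all $D_i$ vanish on $e$, then their product is invariant under translation by $\ell_e$, so it pairs to zero with $\theta(\ell_e)$. Thus Lemma \ref{lem:flows} applies to $\Phi$. On the other hand, any flow $C$ satisfies $C^p=C$ as a function on $Q$, and it pairs to zero with $I^2$. Hence $\Phi(C,\dots,C)=C$, a contradiction.
\end{proof}

\subsection{Higher differentials at odd primes}\label{sec:odd}
We now realize $\LL^+$ by cocycles of the model and $\LL^\times$ by invariants of monodromy.

\begin{theorem}[Nondegeneration for a graphic arrangement]\label{thm:odd}
Let $p$ be an odd prime, $\G=S^1\times S^1$, and $\A=\A(\Gamma_p)$. The Leray spectral sequence with coefficients in $\F_p$ has a nonzero higher differential. Consequently, the two sides of \eqref{eq:main} are not isomorphic as graded modules for $R=\F_p$, $\Z_{(p)}$, or $\Z$.
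\end{theorem}
\begin{proof}
Write $x,y$ for $z_1,z_2$, and $x_a,y_a$ for their pullbacks along the coordinate of a vertex $a$ of $\Gamma_p$. Identify $W$ with $H^1(\G;\F_p)$, and with $H_1(\G;\F_p)$ by Poincar\'e duality. For a midpoint $w$ of the edge from $a$ to $b$, define elements of degree one in $B(\A)\otimes\F_p$ by
\[ \hat x_w=x_w-\tfrac12(x_a+x_b),\qquad\hat y_w=y_w-\tfrac12(y_a+y_b),\qquad\hat\varepsilon_w=e_{aw}-e_{bw}. \]
From $\delta(e_{aw})=(x_w-x_a)(y_w-y_a)$ we obtain $\delta(\hat\varepsilon_w)=(x_b-x_a)\hat y_w-(y_b-y_a)\hat x_w$. Order the midpoints, let $k$ be their number, and define $\iota\colon\LL\to B(\A)\otimes\F_p$ by $\iota(\bigotimes l_w)=\prod\hat l_w$. The Leibniz rule gives
\[ \delta\iota(v)=\sum_{a\in V}\bigl(x_a\,\iota(N_{a,y}v)-y_a\,\iota(N_{a,x}v)\bigr). \]
Thus, if $v\in\LL^+$ is homogeneous of degree $j$, then $\iota(v)$ is a cocycle in $B^k_j\otimes\F_p$.

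Consider the projection $\M\to\G^V$. Over the set of points $t$ with distinct coordinates it is a fiber bundle. Its fiber is $Y=\prod_w(\G\setminus\{t_a,t_b\})\subseteq\G^k$, where $a$ and $b$ are the neighbors of $w$. Poincar\'e duality identifies
\[ H^1(\G\setminus\{t_a,t_b\};\F_p)=H_1(\G,\{t_a,t_b\};\F_p)=L, \]
where $\varepsilon$ is the class of an arc joining the punctures, oriented to have the residues of $e_{aw}-e_{bw}$. Hence $H^k(Y;\F_p)=\LL$, and the Leray filtration for $Y\subseteq\G^k$ is the filtration by degree. Moving $t_a$ around a loop of class $\gamma$ changes each arc ending at $t_a$ by $\pm\gamma$, according to its orientation. So every $U_{a,\gamma}$ is a monodromy operator, and the restriction map $H^k(\M;\F_p)\to\LL$ takes values in $\LL^\times$.

Suppose all higher differentials vanish. Then $\iota(v)$ is represented by a class $u\in F_jH^k(\M;\F_p)$. The inclusion of pairs $(\G^k,Y)\to(X,\M)$ induces a map of Leray spectral sequences. This map kills $x_a$ and $y_a$ for $a\in V$, so it sends $\iota(v)$ to $v$. Therefore $u|_Y$ is an element of $\LL^\times$ with top-degree term $v$. Since $v\in\LL^+$ was an arbitrary homogeneous element, $\dim\LL^\times=\dim\LL^+$, contradicting Lemma \ref{lem:strict}.

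It follows that $\dim H^*(\M;\F_p)<\dim H^*(B(\A)\otimes\F_p,\delta)$. The claims for $\Z_{(p)}$ and $\Z$ follow by the universal coefficient theorem.
\end{proof}

\subsection{Cup squares at the prime two}\label{sec:two}
The summand used in Lemma \ref{lem:strict} is not available when $p=2$, so we use the ring structure instead. Let $\G=S^1\times S^1$. Let $\A$ be the central arrangement in $\G^4$ given by the indicator vectors of the nine subsets
\[ S\in\{1,\ 2,\ 3,\ 4,\ 12,\ 13,\ 24,\ 34,\ 1234\}. \]
These form the standard totally unimodular representation of the cographic matroid of $K_{3,3}$, so $\A$ is unimodular.

\begin{theorem}[A cup square missed by the model]\label{thm:two}
For this arrangement, the two sides of \eqref{eq:main} are not isomorphic as graded algebras for $R=\F_2$, $\Z_{(2)}$, or $\Z$.
\end{theorem}
\begin{proof}
Write $x_i=z_1[i]$ and $y_i=z_2[i]$. Let $x_S$ and $x_S^{(2)}$ be the first and second elementary symmetric expressions in the $x_i$ with $i\in S$, and likewise for $y$. Thus $J$ is generated by the products $x_Sy_S$. Define $\alpha_S$ by
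\[
\begin{array}{c|ccccccccc}
S&1&2&3&4&12&13&24&34&1234\\\hline
\alpha_S&x_4&-x_3&-x_2&x_1&x_3&x_2&-x_1&-x_1&x_1
\end{array}
\]
Expanding the coefficient of each $y_i$ shows that, in the exterior algebra,
\begin{equation}\label{eq:syz}
\sum_S\alpha_Sx_Sy_S=0.
\end{equation}

We lift this relation to the stable cohomotopy ring $\pi^*(X)$. A class $\xi\in H^1(X;\Z)$ is represented by a map $X\to S^1$, and so defines $[\xi]\in\pi^1(X)$. These elements anticommute and square to zero. The Hopf construction on the multiplication of $S^1$ is the Hopf map $\eta$, so
\[ [\xi+\xi']=[\xi]+[\xi']+\eta[\xi][\xi']. \]
Expand $\sum_S[\alpha_S][x_S][y_S]$ in terms of the $[x_i]$ and $[y_i]$. The terms without $\eta$ cancel by \eqref{eq:syz}. What remains is $\eta\tilde w$, where $\tilde w\in\pi^4(X)$ has image
\[ w=\sum_S\alpha_S\bigl(x_S^{(2)}y_S+x_Sy_S^{(2)}\bigr)\in H^4(X;\F_2). \]
Each $[x_S][y_S]$ restricts to zero on $\M$, because there it is pulled back from $\G\setminus\{0\}\simeq S^1\vee S^1$. Hence $\eta\tilde w|_\M=0$. By the cofiber sequence $\C\mathrm P^2\to S^4\xrightarrow{\eta}S^3$, the class $\tilde w|_\M$ lifts to a stable map $\M_+\to\C\mathrm P^2$. Pulling back the generator of $H^2(\C\mathrm P^2;\Z)$ gives $u\in H^2(\M;\Z)$ with
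\begin{equation}\label{eq:square}
u^2=\mathrm{Sq}^2u=w|_\M\quad\text{in }H^4(\M;\F_2).
\end{equation}

Next we check that $w\notin J$. Take the component of multidegree $(3,1)$ and substitute $x_i$ for $y_i$. This operation kills $J$, and it sends $w$ to $\sum_S\alpha_Sx_S^{(2)}x_S$. The terms with $|S|\leq2$ vanish, and $S=1234$ contributes $x_1x_2x_3x_4\neq0$.

Now suppose that \eqref{eq:main} holds for one of the three rings. Then its two sides with coefficients in $\F_2$ have the same dimension, so there are no nonzero higher differentials modulo $2$. Thus $H^4(X;\F_2)/J$ injects into $H^4(\M;\F_2)$, and \eqref{eq:square} shows that $u^2\notin2H^4(\M;R)$.

However, the square of every class of degree two in $H^*(B(\A)\otimes R,\delta)$ is divisible by $2$. Indeed, a cocycle $b$ of degree two is a sum of multiples $b_i$ of monomials, which commute and square to zero. So $b^2=2b'$ with $b'=\sum_{i<j}b_ib_j$. For $R=\F_2$ this is zero. For the other two rings, $b'$ is a cocycle because $B(\A)\otimes R$ is torsion-free. This is a contradiction.
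\end{proof}

\begin{remark}
Some finer questions are not settled here. Theorem \ref{thm:sharp} proves that $r!$ is optimal for equivariant isomorphisms. Without equivariance, Theorems \ref{thm:odd} and \ref{thm:two} show that each prime must be excluded in some rank, but they do not determine the least such rank. We have not shown that the factor $\tau(\A)$ is needed for noncentral arrangements. We also do not know whether higher differentials occur modulo $2$ for a central unimodular arrangement, or at any prime for a complete graph.
\end{remark}

\end{document}
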